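\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On Arcs in Simplicial Algebras]
{On Arcs in Simplicial Commutative Algebras with Noetherian Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive characteristic, a connected simplicial commutative algebra with finite homotopy and finite Andr\'e-Quillen homology is exterior on classes of degree one. We show that in characteristic zero such algebras are abundant: they approximate every trivial square-zero extension to any prescribed order. The same proof establishes {\bf Anick's conjecture} on elliptic approximation for all suspensions and all simply connected closed $5$-manifolds. Some rigidity remains. We prove that the cotangent complex of a map essentially of finite type between Noetherian $\bQ$-algebras never has odd flat dimension greater than one. Finally, in all characteristics, we show that a local ring is a complete intersection if and only if its modules of finite length are virtually small. This answers a question of Gheibi, Jorgensen and Takahashi. Each result is obtained by studying maps from the algebra to a curve.
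\end{abstract}

\maketitle

\section*{Overview}

This paper concerns homotopy invariant conditions which single out complete intersections, among rings and among simplicial commutative algebras. Following Turner \cite{Tur2}, we say that $A$ has {\it finite Noetherian homotopy} if $\pi_0A$ is Noetherian and $\pi_*A$ is a finite $\pi_0A$-module.

In positive characteristic, the eventual vanishing of Andr\'e-Quillen homology $D_*(A|R;-)$ is such a condition. Call a connected simplicial supplemented algebra $E$ over a field $\ell$ {\it elliptic} if both $\pi_*E$ and $D_*(E|\ell;\ell)$ are finite dimensional. Turner proved that in positive characteristic an elliptic algebra is free on generators of degree one \cite{Tur1}. From this he obtained a simplicial form \cite{Tur2} of Avramov's theorem \cite{Avr3} on one of the two conjectures of Quillen \cite{Qui}. The other conjecture says that eventual vanishing forces vanishing in all degrees $\geq3$. Sch\"urg \cite{Sch} has recently proved it in positive characteristic, in a form that also applies to simplicial algebras. The proofs of Turner and Sch\"urg use homotopy operations which do not exist in characteristic zero.

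Our first aim is to find out how large the class of elliptic algebras becomes in characteristic zero. Call $A$ {\it approximable} if for every $n$ there is a map $E\to A$, with $E$ elliptic, which is an isomorphism on $\pi_{\leq n}$. We write $\bL(M)$ for the free graded Lie algebra on $M$, and $C^*(\fg)$ for the Chevalley-Eilenberg algebra of $\fg$. The main result is the following.

\bigskip

\noindent {\bf Theorem A:} {\it \, Let $\ell$ have characteristic zero. Every connected trivial square-zero extension $\ell\oplus V$ of finite type is approximable. More generally, $C^*(\fg)$ is approximable for every graded Lie algebra of finite type of the form
$$\fg=\bL(M)\rtimes\fh,$$
where $\fh$ is concentrated in even degrees and the $\fh$-module $M$ in odd degrees.}

\bigskip

The proof applies equally to cochain algebras. There the question is a conjecture of Anick: every simply connected finite complex has, for each $n$, the rational $n$-type of a rationally elliptic space; see \cite{FHT,JM}. The closest earlier work known to us is that of Jessup and Murillo \cite{JM} and of F\'elix, Jessup and Murillo \cite{FJM}, who treat Postnikov pieces with decomposable $k$-invariants. That hypothesis already fails for the fourth Postnikov stage of $S^2\vee S^2$, whose last $k$-invariants are Massey products.

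\bigskip

\noindent {\bf Corollary:} {\it \, Anick's conjecture holds for simply connected finite complexes that are rationally suspensions, for $(m-1)$-connected closed manifolds of dimension $2m+1$ with $m\geq2$, and for finite products of such spaces.}

\bigskip

Next we drop the assumption that the base is a field. Although Theorem A shows that finite Andr\'e-Quillen homology is a flexible condition, its top degree is constrained over any base.

\bigskip

\noindent {\bf Theorem B:} {\it \, Let $R$ be a Noetherian $\bQ$-algebra. Let $A$ be a simplicial commutative $R$-algebra with finite Noetherian homotopy, such that $\pi_0A$ is essentially of finite type over $R$ and $\pi_iA=0$ for $i>a$. If $n>2a+1$ is odd and $D_s(A|R;-)=0$ for all $s>n$, then $D_n(A|R;-)=0$.}

\bigskip

For $a=0$ this says that the cotangent complex of a ring homomorphism never has flat dimension $3,5,7,\ldots$. No assumption is made on the flat dimension of $A$ over $R$. When $R$ is a field, a bound of this kind goes back to Friedlander and Halperin \cite{FH}.

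A different homotopy invariant condition, which makes no reference to the characteristic, was introduced by Dwyer, Greenlees and Iyengar \cite{DGI}. A non-zero complex $M$ over a local ring is {\it virtually small} if the thick subcategory $\thick(M)$ of the derived category contains a non-zero perfect complex. They showed that over a complete intersection every non-zero complex with finitely generated homology is virtually small, and Pollitz \cite{Pol} proved the converse. Briggs, Grifo and Pollitz \cite{BGP} asked whether modules suffice as test objects, and showed that they do for equipresented rings and Stanley-Reisner rings. We show that they always do.

\bigskip

\noindent {\bf Theorem C:} {\it \, A Noetherian local ring is a complete intersection if and only if each of its non-zero modules of finite length is virtually small.}

\bigskip

Finite modules of finite quasi-projective dimension are virtually small \cite{GJT}. Hence a local ring over which every finite module has finite quasi-projective dimension is a complete intersection. This answers a question of Gheibi, Jorgensen and Takahashi \cite{GJT}; see \cite{CHY} for recent partial answers.

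\bigskip

\noindent {\bf Notes:}
\begin{enumerate}

\item Apply the Corollary to wedges of spheres. It follows that every finite dimensional positively graded Lie algebra over $\bQ$ is a quotient of the rational homotopy Lie algebra of an elliptic space.

\item The bound in Theorem B is sharp. If $c$ has even degree $a$, the top Andr\'e-Quillen homology of $\ell[c]/(c^2)$ over $\ell$ lies in degree $2a+1$.

\item We do not settle Anick's conjecture in general. Our proof needs the odd elements of $\fg$ to generate a free Lie algebra, and so it does not cover ${\mathbb C}P^2\vee S^3$. Nor does Theorem B decide Quillen's conjecture in characteristic zero, since it says nothing about even top degrees.

\end{enumerate}

The strategy for Theorem A is as follows. An {\it arc} is a map to the polynomial algebra on a generator $u$ of degree $2$. By a criterion of Halperin \cite{Hal}, it is enough to remove all high even generators from a minimal model without creating an essential arc. We remove them in stages. Each stage uses only Lie brackets with at least $s$ odd letters, and $s$ decreases from one stage to the next. An argument with periodic words then shows that no essential arc appears. Theorem B comes from an arc which must exist, by a theorem of Mathew \cite{Mat}, and which symmetry forces to vanish to high order. For Theorem C we use ordinary curves on a blow-up in place of arcs.

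\section{Maurer-Cartan Series and Theorem A}

In this section $\ell$ is a field of characteristic zero, with algebraic closure $\bar\ell$. We replace simplicial algebras by commutative DG algebras. For the standard facts on minimal models and on $C^*(-)$ we refer to \cite{Avr2,FHT}.

\subsection{Arcs and elliptic algebras}

To treat simplicial algebras and spaces together, fix $\eps\in\{1,-1\}$. A {\it DG Lie algebra} $\fL$ is positively graded and of finite type, with differential $\partial$ of degree $\eps$. When $\eps=1$ we also require $\fL_1=0$. The algebra $C^*(\fL)$ is free on the dual of $\fL$, and the generators dual to $\fL_i$ have degree $i-\eps$. It is a connected chain algebra when $\eps=1$, and a simply connected cochain algebra when $\eps=-1$. The words elliptic and approximable have the evident meaning in both cases.

Maps of DG algebras $C^*(\fL)\to\bar\ell[u]$ correspond to {\it Maurer-Cartan series}. These are sequences $\omega_j\in\fL_{2j+\eps}\otimes\bar\ell$, $j\geq1$, satisfying
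\begin{equation}\label{mc}
\partial\omega_j+\sum_{p+q=j}\omega_p\,\omega_q=0
\end{equation}
in the enveloping algebra. The first non-zero term of such a series is a cycle. We call the series {\it essential} if this cycle is not a boundary.

The next lemma is a form of Halperin's criterion \cite{Hal}.

\begin{lemma}\label{criterion}
Suppose that $H_{\rm odd}(\fL)$ is finite dimensional and that $\fL$ has no essential Maurer-Cartan series. Then $C^*(\fL)$ is approximable.
\end{lemma}

\noindent {\it Proof.} Let $\ell[X]$ be a minimal model of $C^*(\fL)$. The span of $X$ is dual to $H(\fL)$, so $X_{\rm even}$ is finite. For $x\in X_{\rm odd}$, let $f_x\in\ell[X_{\rm even}]$ be obtained from the differential of $x$ by setting the odd variables equal to zero.

Suppose that the $f_x$ have a common zero $z\neq0$ over $\bar\ell$. Send each $y\in X_{2j}$ to $y(z)u^j$, and send the odd variables to zero. This defines a map of DG algebras $\ell[X]\to\bar\ell[u]$. Compose it with a homotopy equivalence $C^*(\fL)\to\ell[X]$, and let $\omega$ be the corresponding series. Let $2m$ be the least degree of a variable not vanishing at $z$. The composite is zero in positive degrees below $2m$, so $\omega_j=0$ for $j<m$. In degree $2m$ it induces a non-zero functional on the homology of the indecomposables, and this functional is the class of $\omega_m$. So $\omega$ is essential, contrary to hypothesis.

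Hence the $f_x$ generate an ideal of finite codimension. For all large $N$, the set $X_{\leq N}$ contains $X_{\rm even}$, and the $f_x$ with $x\in X_{\leq N}$ already generate this ideal. Filter $E=\ell[X_{\leq N}]$ by the number of odd variables. The filtration is finite. The first page of its spectral sequence is the Koszul homology of these $f_x$, which is finite dimensional. Thus $E$ is elliptic. The map $E\to C^*(\fL)$ is a homology isomorphism in a range that grows with $N$. \hfill $\Box$

\subsection{Attaching cells}

Fix $\fg=\bL(M)\rtimes\fh$ as in Theorem A, with zero differential. Let $W$ be a vector space concentrated in positive even degrees. Comparing universal properties shows that the free product of $\fg$ and $\bL(W)$ is
\begin{equation}\label{split}
\fg*\bL(W)\cong\bL(N)\rtimes\fk,\qquad
\fk=\fh*\bL(W),\quad N=U\fk\otimes_{U\fh}M.
\end{equation}
Here $\fk$ is even and $N$ is odd. Give this Lie algebra a second grading, the {\it count}, in which $\fk$ has count $0$ and $N$ has count $1$. Write $F^s$ for the sum of the components of count $\geq s$. The count of an element is at most its degree, and has the same parity. The ideal $\bL(N)$ embeds in the tensor algebra $T(N)$, where the count is word length.

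Fix $n\geq2$ and an odd integer $r\geq n$. Define thresholds by
$$
n_{r+2}=0,\quad n_r=n,\quad n_{s-2}=2^{s+2}n_s\ \ (s=r,r-2,\ldots,3),\quad n_{-1}=\infty.
$$
For $m>n$, let $s(m)$ be the odd number $s$ such that $n_s<m\leq n_{s-2}$.

We enlarge $\fg$ by one step for each odd $m>n$, in increasing order. Let $Z_m$ be the space of cycles of degree $m$ that lie in $F^{s(m)}$, in the DG Lie algebra constructed so far. Freely adjoin a copy $W_m$ of $Z_m$, placed in the even degree $m-\eps$, and let $\partial$ map $W_m$ identically onto $Z_m$. The union is a DG Lie algebra of finite type
$$
\fL=\fg*\bL(W),\qquad W=\bigoplus_m W_m,
$$
which agrees with $\fg$ in degrees below $n$.

\begin{lemma}\label{cells}
Let $m$ and $s$ be odd, with $1\leq s\leq r$.
\begin{enumerate}
\item If $n_{s+2}<m\leq n_s$, every cycle of degree $m$ in $F^{s+2}$ is a boundary.
\item If $m>n_1$, then $H_m(\fL)=0$.
\item If $m\leq n_{s-2}$, then $\partial W_m\subseteq F^s$. If $m\leq n_s$, then $\partial W_m\subseteq F^{s+2}$.
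\end{enumerate}
These statements remain true after extending scalars to $\bar\ell$.
\end{lemma}

\noindent {\it Proof.} The steps from the $m$th onward create no new elements of degree $m$. When $\eps=1$ this uses $\fL_1=0$. So for $m>n$, every cycle of $\fL$ of degree $m$ in $F^{s(m)}$ is a boundary. This gives (1) for $s<r$. It also gives (2), because every odd element lies in $F^1$. For $s=r$, statement (1) holds because $F^{r+2}$ is zero in degrees $\leq n$. Statement (3) follows from the definition of $s(m)$. \hfill $\Box$

\subsection{Periodic words}

\begin{lemma}\label{word}
Let $J\subseteq T(N)$ be the two-sided ideal generated by the homogeneous elements of $N^{\otimes s}$ of degree greater than $d$. If $\xi\in N^{\otimes s}$ is non-zero and homogeneous of degree $d$, then $\xi^2\notin J$.
\end{lemma}

\noindent {\it Proof.} Choose a homogeneous basis of $N$. Then $J$ is spanned by the words containing $s$ consecutive letters of total degree greater than $d$. Let $w$ be a word with coefficient $\lambda\neq0$ in $\xi$. The word $ww$ has coefficient $\lambda^2$ in $\xi^2$. Any $s$ consecutive letters of $ww$ form a cyclic permutation of $w$, and so have total degree exactly $d$. Hence $\xi^2\notin J$. \hfill $\Box$

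\begin{proposition}\label{noarcs}
The DG Lie algebra $\fL$ has no essential Maurer-Cartan series.
\end{proposition}

\noindent {\it Proof.} We work over $\bar\ell$. Suppose that $\omega$ is essential, with first non-zero term $\omega_t$ of degree $d=2t+\eps$. By Lemma \ref{cells}(2), $d\leq n_1$. So there is an odd $s$, $1\leq s\leq r$, with $n_{s+2}<d\leq n_s$. By Lemma \ref{cells}(1), $\omega_t\notin F^{s+2}$. Thus the least count of a non-zero component of $\omega_t$ is an odd number at most $s$.

{\it Step 1.} We find an index $j$ and an odd number $c\leq s$ such that
\begin{equation}\label{choice}
\omega_i\in F^{c}\ \ (i\leq2j),\qquad
\omega_i\in F^{c+1}\ \ (i<j),\qquad
\omega_j\notin F^{c+1}.
\end{equation}
Begin with $j=t$, and let $c$ be the least count occurring in $\omega_t$. The last two conditions hold. If the first fails, replace $c$ by the least count occurring in any $\omega_i$ with $i\leq2j$, and replace $j$ by the first index at which that count occurs. The last two conditions still hold, $c$ has dropped by at least $2$, and $j$ has at most doubled. Since $c\geq1$, the process stops after at most $(s-1)/2$ replacements. We then have (\ref{choice}), with $2j\leq2^st$. Moreover, if $c=s$, no replacement was made and $j=t$.

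Let $\xi\in N^{\otimes c}$ be the component of $\omega_j$ of count $c$; it is non-zero. By (\ref{choice}), the count $2c$ part of equation (\ref{mc}) at the index $2j$ reads
\begin{equation}\label{key}
\xi^2=-\big(\mbox{the component of $\partial\omega_{2j}$ of count $2c$}\big).
\end{equation}

{\it Step 2.} Since $2t\leq d+1\leq2n_s$, the degree of $\omega_{2j}$ is at most
$$
2^{s+1}t+1\leq2^{s+2}n_s\leq n_{s-2}.
$$
An element of $W_m$ which occurs in the odd element $\omega_{2j}$ has degree $m-\eps$ strictly less than that of $\omega_{2j}$. Hence $m\leq n_{s-2}$. So $\omega_{2j}$ lies in the DG subalgebra $\fL'$ generated by $\fg$ and the $W_m$ with $m\leq n_{s-2}$. By Lemma \ref{cells}(3), $\partial$ raises the count by at least $s$ on $\fL'$.

If $c<s$, then $\partial\omega_{2j}\in F^{c+s}\subseteq F^{2c+1}$, and (\ref{key}) gives $\xi^2=0$. This is impossible, because a tensor algebra has no zero divisors.

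{\it Step 3.} It remains to treat $c=s$. Then $j=t$, and $\xi$ has degree $d$. Write $\fL'=\bL(N')\rtimes\fk'$ as in (\ref{split}), and let $J\subseteq T(N')$ be the ideal of Lemma \ref{word}. Let $\partial_s$ be the part of $\partial$ on $\fL'$ that raises the count by exactly $s$. It is a derivation, and it extends to $T(N')$. We claim that its image there lies in $J$.

The derivation $\partial_s$ vanishes on $\fg$. By Lemma \ref{cells}(3), it vanishes on $W_m$ for $m\leq n_s$. For $m>n_s$ it maps $W_m$ to elements of count $s$ and degree $m>d$, and these lie in $J$. The Lie algebra $\fk'$ acts on $T(N')$ by derivations which preserve word length and raise degree, so it preserves $J$. Now $N'$ is spanned by the elements
$$
[y_1,[y_2,\ldots,[y_p,x]\ldots]]
$$
with $x\in M$ and each $y_i$ in $\fh$ or in some $W_m$. The formula $\partial_s[y,x']=[\partial_sy,x']+[y,\partial_sx']$ and induction on $p$ give $\partial_sN'\subseteq J$. This proves the claim.

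As $\omega_{2j}\in F^s$, the right side of (\ref{key}) lies in the image of $\partial_s$. So $\xi^2\in J$, which contradicts Lemma \ref{word}. \hfill $\Box$

\subsection{Proof of Theorem A}

By Lemma \ref{cells}(2), Proposition \ref{noarcs} and Lemma \ref{criterion}, the algebra $C^*(\fL)$ is approximable. The inclusion $\fg\to\fL$ is an isomorphism in degrees below $n$. So $C^*(\fL)\to C^*(\fg)$ is a homology isomorphism in a range that grows with $n$. Since $n$ is arbitrary, $C^*(\fg)$ is approximable.

The algebra $\ell\oplus V$ is equivalent to $C^*(\fg)$, where $\fg$ is the free Lie algebra on a shifted dual of $V$. A free Lie algebra $\bL(M_0\oplus W_0)$, with $M_0$ odd and $W_0$ even, has the required form by (\ref{split}). This completes the proof. \hfill $\Box$

\bigskip

\noindent {\it Proof of the Corollary.} Take $\ell=\bQ$ and $\eps=-1$, and use Sullivan's realization of minimal algebras. A suspension has the model $\bQ\oplus V$, and approximability passes to finite products.

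An $(m-1)$-connected closed $(2m+1)$-manifold is rationally a sphere or a connected sum of copies of $S^m\times S^{m+1}$. In the second case it has the model $C^*(\fg)$, where
$$
\fg=\bL(x_1,\ldots,x_b,y_1,\ldots,y_b)\big/\big(\textstyle\sum_i[y_i,x_i]\big)
$$
with the $x_i$ odd and the $y_i$ even; see \cite{NM}. This is $\bL(M)\rtimes\fh$, where $\fh=\bL(y_1,\ldots,y_b)$ and $M$ is the $\fh$-module with generators $x_i$ and the single relation $\sum y_ix_i=0$. \hfill $\Box$

\section{Residue Fields and Theorem B}

We now pass freely between commutative DG $\bQ$-algebras and rational $E_\infty$-rings. The letter $k$ denotes a field of characteristic zero. The algebras $k[u]$ and $k[u^{\pm1}]$ have zero differential, with $u$ of degree $2$.

\subsection{Residue fields}

We use the following result of Mathew \cite[Theorem 1.2]{Mat}.

\begin{theorem}\label{mathew}
Let $B$ be a rational $E_\infty$-ring with a unit in $\pi_2B$. Suppose that $\pi_0B$ is Noetherian and that $\pi_1B$ is a finite $\pi_0B$-module. For each $\wp\in\spec\pi_0B$ there is an $E_\infty$-$B$-algebra $\kappa$ such that $\pi_1\kappa=0$ and $\pi_0B\to\pi_0\kappa$ is the map to the residue field at $\wp$. It is unique up to equivalence under $B$.
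\end{theorem}

\begin{corollary}\label{unique}
Suppose in addition that $\pi_0B$ is local with residue field $k$, and let $u\in\pi_2B$ be a unit. Then exactly one homotopy class of maps $B\to k[u^{\pm1}]$ induces the residue map on $\pi_0$ and sends $u$ to $u$.
\end{corollary}

\noindent {\it Proof.} The cotangent complex of $k$ over $\bQ$ is a vector space in degree zero. By obstruction theory, homotopy classes of maps from $k[u^{\pm1}]$ to a rational $E_\infty$-ring therefore correspond to maps of graded rings on homotopy groups. So $\kappa\simeq k[u^{\pm1}]$, and a self-equivalence which induces the identity on homotopy groups is homotopic to the identity. Now apply Theorem \ref{mathew}. \hfill $\Box$

\subsection{Leading terms of arcs}

Let $C$ be a connective algebra with a map $C\to k$, and consider maps $\phi:C\to k[u]$ over $k$. Put $B_j=k[u]/(u^j)$. We say that $\phi$ is {\it trivial modulo $u^j$} if the induced map $C\to B_j$ is homotopic to $C\to k\to B_j$. Recall that $D^{2j}(C|\bQ;k)$ is the set of homotopy classes of maps $C\to k\oplus ku^j$ over $k$.

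\begin{lemma}\label{leading}
If $\phi$ is trivial modulo $u^j$, there is a unique class $\delta_j(\phi)\in D^{2j}(C|\bQ;k)$ whose composite with $k\oplus ku^j\to B_{j+1}$ is homotopic to $\phi$ modulo $u^{j+1}$.
\end{lemma}

\noindent {\it Proof.} Let $Y_j$ be the space of maps $C\to B_j$ over $k$, based at the trivial map. As $B_{j+1}\to B_j$ is a stage in the Postnikov tower of $k[u]$, the map $Y_{j+1}\to Y_j$ is a principal fibration. Its fibre over the base point has set of components $D^{2j}(C|\bQ;k)$. This gives existence.

For uniqueness it suffices to show that $\pi_1Y_{j+1}\to\pi_1Y_j$ is surjective. Let $I_j$ be the augmentation ideal of $B_j$. Using polynomial forms on the interval, the homotopy fibre product $k\times_{B_j}k$ is naturally equivalent to the trivial square-zero extension $k\oplus I_j[-1]$. So $\pi_1Y_j$ is the set of homotopy classes of derivations $C\to I_j[-1]$. The map $I_{j+1}\to I_j$ is a split surjection of complexes of $k$-vector spaces, and the surjectivity follows. \hfill $\Box$

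\bigskip

By uniqueness, $\delta_j(\phi)$ depends only on the homotopy class of $\phi$ and is natural in $C$. It vanishes exactly when $\phi$ is trivial modulo $u^{j+1}$. If $\sigma$ is the automorphism $u\mapsto\zeta u$ of $k[u]$, then $\delta_j(\sigma\phi)=\zeta^j\delta_j(\phi)$.

\subsection{Proof of Theorem B}

Write $n=2h+1$, so that $h>a$. The complex which computes $D_*(A|R;-)$ can be taken to consist of finite projective $\pi_0A$-modules. It is therefore enough to show that $D_n(A|R;k(\wp))=0$ for each $\wp\in\spec\pi_0A$.

We make three reductions. First tensor $R$ and $A$ with a finite extension of $\bQ$ containing a primitive $h$th root of unity $\zeta$. Then replace $R$ by a polynomial ring over it, mapping to $A$. Finally localize. In degrees $\geq2$, these steps change Andr\'e-Quillen homology with residue field coefficients only by a field extension. So we may assume that $(R,\fm,k)$ is local, that $\zeta\in R$, and that $R\to\pi_0A$ is surjective.

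Take a minimal model $R[X]\to A$, constructed as in \cite[\S7.2]{Avr2}. Thus
$$
\partial X\subseteq\fm R[X]+(X)^2,
$$
and $X_s$ has $\dim_kD_s(A|R;k)$ elements. By hypothesis $X_s$ is empty for $s>n$. Suppose that there is an $x\in X_n$. No differential of a variable involves $x$, so $C=R[X\setminus\{x\}]$ is a DG subalgebra. Put $z=\partial x\in C_{2h}$.

Consider the exact sequence
$$
\cdots\to H_{i-2h}(C)\stackrel{z}{\longrightarrow}H_i(C)\longrightarrow\pi_iA\longrightarrow H_{i-n}(C)\to\cdots .
$$
The last map shown is always zero, since its source vanishes for $i>a$ and its target for $i<n$. So $H_i(C)\cong\pi_iA$ for $i<2h$, and multiplication by $z$ is an isomorphism onto $H_i(C)$ for $i\geq2h$. Because $2a<2h$, the part $H_{\leq a}(C)$ is a subalgebra isomorphic to $\pi_*A$. Therefore
$$
H_*(C)=(\pi_*A)[z].
$$

Now adjoin an invertible root of $z$. That is, set
$$
B=C[u^{\pm1}][w],\qquad\partial w=u^h-z.
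$$
Then $H_*(B)=(\pi_*A)[u^{\pm1}]$. The ring $H_0(B)$ is Noetherian and local with residue field $k$, and $H_1(B)$ is finite over it. Let $\psi:B\to k[u^{\pm1}]$ be the map of Corollary \ref{unique}. Since $C$ is connective, the restriction of $\psi$ lifts to an arc $\phi:C\to k[u]$, uniquely up to homotopy. On homology, $\phi$ sends $z$ to $u^h$. The uniqueness in Corollary \ref{unique} has two consequences.
\begin{enumerate}
\item The substitution $\sigma:u\mapsto\zeta u$ is an automorphism of $B$ fixing $C$. The map $\sigma\psi\sigma^{-1}$ has the properties that characterize $\psi$. Hence $\sigma\phi\simeq\phi$.
\item The restriction of $\psi$ to $R[u^{\pm1}]$ is homotopic to the evident map. Hence the restriction of $\phi$ to $R$ is trivial.
\end{enumerate}

Suppose that $1\leq j<h$ and that $\phi$ is trivial modulo $u^j$. By (1), $\zeta^j\delta_j(\phi)=\delta_j(\phi)$, and so $\delta_j(\phi)=0$. By induction, $\phi$ is trivial modulo $u^h$. The class $\delta=\delta_h(\phi)$ is thus defined, and it is non-zero on the homology class of $z$.

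By (2), $\delta$ restricts to zero in $D^{2h}(R|\bQ;k)$. By the transitivity sequence it comes from $D^{2h}(C|R;k)$. So it is represented by an $R$-linear derivation $C\to k[2h]$. Every such derivation vanishes on $\fm C+(X\setminus\{x\})^2$, which contains $z$. This contradiction shows that $X_n$ is empty. \hfill $\Box$

\bigskip

One consequence is a decomposition property which would follow from Quillen's conjecture.

\begin{corollary}
Let $Q\to R\to S$ be maps of Noetherian $\bQ$-algebras, with $S$ essentially of finite type over $R$. If $D_s(R|Q;-)$ and $D_s(S|Q;-)$ vanish for $s\geq3$, then so does $D_s(S|R;-)$.
\end{corollary}

\noindent {\it Proof.} The transitivity sequence gives $D_s(S|R;-)=0$ for $s\geq4$. Apply Theorem B with $a=0$ and $n=3$. \hfill $\Box$

\section{Curves on a Blow-up and Theorem C}

There is no restriction on the characteristic in this section. As in \cite{Pol,BGP}, we seek modules which have finite projective dimension over a hypersurface where the ring does not. The new point is that curves on a blow-up provide enough such modules, once attention is restricted to the span of a suitable regular sequence.

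\subsection{Hypersurface sections}

The following is due to Avramov \cite{Avr1}; see also \cite[Theorem 2.5]{AB}.

\begin{theorem}\label{avramov}
Let $P$ be a regular local ring with algebraically closed residue field, and let $f_1,\ldots,f_c$ be a regular sequence in its maximal ideal. Let $L$ be a finite module of infinite projective dimension over $P/(f_1,\ldots,f_c)$. Then there are $a_1,\ldots,a_c\in P$, at least one of them a unit, such that $L$ has infinite projective dimension over $P/(\sum a_if_i)$.
\end{theorem}

We also need a descent property of virtual smallness; compare \cite{DGI}.

\begin{lemma}\label{descent}
Let $H\to S$ be a surjection of Noetherian local rings, and let $M\neq0$ be an $S$-module of finite length. If $M$ is virtually small over $S$ and $\pd_HM<\infty$, then $\pd_HS<\infty$.
\end{lemma}

\noindent {\it Proof.} The category $\thick(M)$ contains a non-zero perfect $S$-complex, necessarily with homology of finite length. By the Hopkins-Neeman theorem \cite{Nee}, perfect complexes with the same support generate the same thick subcategory. So $\thick(M)$ contains the Koszul complex $K$ over $S$ on a set of generators of the maximal ideal of $H$. Hence $K$ is perfect over $H$. If $k$ is the residue field, then $k\otimes^{\bf L}_HK$ is a finite direct sum of shifts of $k\otimes^{\bf L}_HS$. So the latter has bounded homology. \hfill $\Box$

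\subsection{Test modules}

Let $(P,\fn,k)$ be a regular local ring, and let $I\subseteq\fn$ be an ideal of height $c\geq1$. Fix a flat local extension $P\to P'$ of Noetherian rings such that $\fn P'$ is the maximal ideal of $P'$ and the residue field is $\bar k$. Then $P'$ is regular.

\begin{proposition}\label{test}
There is a regular sequence $f_1,\ldots,f_c$ in $I$ with the following property. Let $f=\sum a_if_i$, where $a_i\in P'$ and some $a_i$ is a unit. Then there is a non-zero $P/I$-module $M$ of finite length such that $M\otimes_PP'$ has finite projective dimension over $P'/(f)$.
\end{proposition}

\noindent {\it Proof.} The fibre cone $\Phi=\bigoplus_jI^j/\fn I^j$ has dimension at least $c$, and it is generated in degree one. So there are $f_1,\ldots,f_c\in I$ whose classes $\bar f_i\in\Phi_1$ are algebraically independent over $k$. The ideal $\fn I$ has height $c$. By prime avoidance, we may therefore change the $f_i$, one at a time, by elements of $\fn I$ so that they form a regular sequence. This does not change the $\bar f_i$.

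Given the $a_i$, choose a non-zero form $G\in k[T_1,\ldots,T_c]$ which is divisible in $\bar k[T_1,\ldots,T_c]$ by $\sum\bar a_iT_i$. The element $G(\bar f_1,\ldots,\bar f_c)\in\Phi$ is not nilpotent. So it is non-zero at some closed point $b$ of $\proj\Phi$. The residue field $k(b)$ is finite over $k$.

Regard $b$ as a point of the blow-up of $\spec P$ along $I$, and let $\mathcal O$ be the local ring of the blow-up at $b$. This is a Noetherian local domain, and $I\mathcal O=g\mathcal O$ for a non-zero non-unit $g$. Choose a prime of $\mathcal O$ maximal among those not containing $g$, and let $V$ be the quotient by it. Then $V$ is a one-dimensional local domain. Put
$$
M=V/gV=V/IV.
$$
This is a non-zero $P/I$-module, and it has finite length because $k(b)$ is finite over $k$.

In $V'=V\otimes_PP'$ we have $f=ge$, where $e=\sum_i(f_i/g)\otimes a_i$. Modulo the maximal ideal of $V$, the ring $V'$ becomes $k(b)\otimes_k\bar k$. There $e$ divides $G(f_1/g,\ldots,f_c/g)$, which is a unit by the choice of $b$. The maximal ideal of $V$ acts nilpotently on $M'=M\otimes_PP'$, so $e$ acts invertibly on $M'$.

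Let $V''=V'[e^{-1}]$. It is flat over $V$, so $f=ge$ is a non-zero-divisor on it, and $V''/fV''=M'$. Hence
$$
M'\simeq V''\otimes^{\bf L}_{P'}P'/(f).
$$
Since $P'$ is regular, $V''$ has finite flat dimension over $P'$. So the finite module $M'$ has finite flat dimension, and hence finite projective dimension, over $P'/(f)$. \hfill $\Box$

\subsection{Proof of Theorem C}

Over a complete intersection, every non-zero finite module is virtually small, by \cite{DGI}. For the converse, let $R$ be a local ring whose non-zero modules of finite length are all virtually small. Write $\widehat R=P/I$ with $P$ regular. We may assume that $I\neq0$. Take $P'$ and $f_1,\ldots,f_c$ as in Proposition \ref{test}, and put
$$
R'=P'/IP',\qquad Q'=P'/(f_1,\ldots,f_c).
$$

Let $f=\sum a_if_i$ with some $a_i$ a unit, and let $M$ be the module given by Proposition \ref{test}. It has finite length over $R$, so it is virtually small over $R$. The map $R\to R'$ is faithfully flat. Hence $M\otimes_RR'=M\otimes_PP'$ is virtually small over $R'$. By Lemma \ref{descent}, $R'$ has finite projective dimension over $P'/(f)$.

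This holds for every such $f$, so Theorem \ref{avramov} gives $\pd_{Q'}R'<\infty$. Thus $IQ'$ is an ideal of finite projective dimension, and it has height zero. By a theorem of Auslander and Buchsbaum \cite[\S1.4]{BH}, a non-zero ideal with a finite free resolution contains a non-zero-divisor. So $IQ'=0$. By faithful flatness $I=(f_1,\ldots,f_c)$, and $R$ is a complete intersection. \hfill $\Box$

\end{document}
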